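\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathfrak F}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qKZ}{\mathrm{qKZ}}
\newcommand{\Ugh}{U_q\widehat{gl(2)}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Functoriality of the hypergeometric map]
{An elementary proof of the functoriality\\ of the hypergeometric map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypergeometric solutions of the rational qKZ equation define a map between
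tensor products of quantum and classical Verma modules. We derive the theorems
of Mukhin and Varchenko on the functoriality and the singularities of this map
from one shift of a straight contour.
\end{abstract}

\maketitle

\section{Introduction}

The quantized Knizhnik--Zamolodchikov (qKZ) equation is a difference analogue
of the KZ equation. It is satisfied by form factors of integrable models
\cite{S} and by matrix elements of intertwiners of quantum affine algebras
\cite{FR}.

We deal with the rational $sl(2)$ equation with step $p$. Let $V(z,\la)$ be the
tensor product of $n$ evaluation Verma modules over the Yangian, with
evaluation points $z_a$ and highest weights $\la_a$. Let $V_q(z,\la)$ be its
analogue over $\Ugh$, $q=e^{\pi\ii/p}$. The integral solutions of Tarasov and
Varchenko \cite{TV1} take values in the first space and are labelled by the
second. They form the hypergeometric map
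\[
\qKZ(z,\la):\ V_q(z,\la)\to V(z,\la).
\]
Mukhin and Varchenko \cite{MV2} determined its behaviour at a resonance
$z_a-z_b+\la_a+\la_b\in\Z_{\ge0}$, where both modules become reducible.

Case 1. If $a=b$, the map takes the submodule to the submodule, and its
restriction is proportional to another hypergeometric map. This is the main
theorem of \cite{MV2}, Theorem 29 there and Theorem \ref{main} below.

Case 2. If $a>b$, the kernel and the image of the map are the two submodules,
see Corollary \ref{kernel}.

Case 3. If $a<b$, the map has a simple pole. The residue is proportional to a
hypergeometric map from the factor module to the submodule, see Corollary
\ref{pole}.

From these results they obtained a list of singularities of the map, Theorem 34
in \cite{MV2} and Theorem \ref{sing} below.

The proof in \cite{MV2}, the only earlier one known to us, imports two
substantial results. One is the invertibility of the map for generic parameters
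\cite{TV1}. The other is a residue computation on deformed cycles of
integration from \cite{MV1}, where a version of Case 1 first appeared. These
are combined with the actions of the two quantum algebras, the spectral
decompositions of the $R$, $N$ and $D$ matrices, and the qKZ operators.

We prove Theorems \ref{main} and \ref{sing} without any of these ingredients.
We treat $p$ as a variable and take $1/p$, $z/p$, $\la/p$ close to zero. Then
the relevant poles of the integrand form one small cluster, and a straight
contour can be pushed across it. The outcome is a finite formula, Lemma
\ref{shift}. Its poles give the residues of the hypergeometric pairing, and its
leading term for small twist $\kappa$ gives the determinant. The determinant in
turn provides the analytic continuation, so no cycles have to be constructed.
The only tools are elementary complex analysis, standard properties of the
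gamma function and the identity \eqref{sym}. Representation theory is quoted
only for the two corollaries, to recognize certain subspaces as submodules.

Several of the devices are known. Contour shifts producing strings of residues
are used by Heckman and Opdam \cite{HO} and in \cite{BCPS}; for such strings in
$q$-hypergeometric integrals see also \cite{O}. The triangularity of weight
functions, the reduction modulo discrete differentials and an exact formula for
the determinant are in \cite{TV1}. The differential equation in $\kappa$ and
the leading terms of its solutions are studied in \cite{TV2} for vector
representations. The coordinates $z_a\pm\la_a$, the idea of shifting them
separately, and the restriction of functions to a string are taken from
\cite{MV2}.

The statements of \cite{MV2} need one correction: the map also degenerates at
$2\la_a\in\Z_{\ge0}+p\Z_{>0}$. These points, as well as the poles, have to be
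excluded in the main theorem. We prove that theorem at every point where its
conclusion can hold, see the Remarks after Theorems \ref{main} and \ref{sing}.

The plan is the following. Section \ref{spaces} contains two lemmas on weight
functions, with the rational and trigonometric cases treated together. In
Sections \ref{pairing}--\ref{residues} we study the integral. The main theorem
and its corollaries are proved in Section \ref{mainsec}, and the singularities
are listed in Section \ref{singsec}.

\section{Rational and trigonometric hypergeometric spaces}\label{spaces}

\subsection{The parameters}

Let $\Real p<0$ and $\kappa=e^\mu$, $0<\Imag\mu<2\pi$. We assume $p\notin\Q$,
except where $p$ is treated as a variable. Write $q^u=e^{\pi\ii u/p}$,
$[u]=\sin(\pi u/p)/\sin(\pi/p)$ and $[l]!=[1]\cdots[l]$. For $z,\la\in\C^n$ and
$k\in\Z_{\ge0}$, set
\begin{gather*}
\eta=-1/p,\qquad \gamma=\mu-\pi\ii,\qquad
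x_a=(z_a+\la_a)/p,\qquad y_a=(z_a-\la_a)/p,\\
\eps_{ab}^k=x_a-y_b+k\eta=(z_a-z_b+\la_a+\la_b-k)/p .
\end{gather*}
Our functions will depend on variables $s=(s_1,\dots,s_l)$. The
\emph{reflection} is the substitution
\[
(s_i,\,x_c,\,y_c,\,\gamma)\mapsto(-s_i,\,-y_{n+1-c},\,-x_{n+1-c},\,-\gamma).
\]
It sends $\eps^k_{ab}$ to $\eps^k_{n+1-b,\,n+1-a}$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For
$\bar m\in\Z^n_{\ge0}$, set $|\bar m|=\sum m_a$. Let $x_{\bar m}$ be the point
of $\C^{|\bar m|}$ made up of the \emph{strings}
\[
x_a,\ x_a+\eta,\ \dots,\ x_a+(m_a-1)\eta,\qquad a=1,\dots,n .
\]
For a given level $l$, let $d_k$ be the number of $\bar m$ with $|\bar m|=l$
and $m_a>k$. It does not depend on $a$, and it is positive exactly when $k<l$.

\subsection{The spaces and their bases}

Let $\F_l$ be the space of symmetric polynomials in $s_1,\dots,s_l$ of degree
less than $n$ in each variable. Let $\F^q_l$ be the space of functions
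\[
e^{-\pi\ii(n-1)\sum s_i}\,P(e^{2\pi\ii s_1},\dots,e^{2\pi\ii s_l}),
\qquad P\in\F_l .
\]
Both spaces have monomial bases, which do not involve the parameters. Their
dimension is the number of $\bar m$ with $|\bar m|=l$, so
$d_k=\dim\F_{l-k-1}$.

Put $\theta(u)=u$ in the rational case and $\theta(u)=\sin(\pi u)/\pi$ in the
trigonometric case. Recall the identity \cite[III.(1.4)]{Ma} and its rational
limit:
\begin{equation}\label{sym}
\sum_{\sigma\in\mathbb S^l}E(\sigma s)=\prod_{j=1}^l
\frac{\theta(j\eta)}{\theta(\eta)},\qquad\text{where}\quad
E(s)=\prod_{i<j}\frac{\theta(s_i-s_j-\eta)}{\theta(s_i-s_j)} .
\end{equation}

For $|\bar m|=l$, the \emph{weight function} is
\begin{equation}\label{weight}
F_{\bar m}(s)=\sum_\alpha\ \prod_{i=1}^l
\Bigl(\prod_{c<\alpha_i}\theta(s_i-y_c)\prod_{c>\alpha_i}\theta(s_i-x_c)\Bigr)
\prod_{\alpha_i<\alpha_j}\frac{\theta(s_i-s_j-\eta)}{\theta(s_i-s_j)} .
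\end{equation}
The sum is over the colourings $\alpha\in\{1,\dots,n\}^l$ of the variables in
which each colour $c$ occurs $m_c$ times. We write $P_{\bar m}$ for the
rational weight function and $Q_{\bar m}$ for the trigonometric one. The simple
poles on the diagonals cancel by symmetry, and counting degrees gives
$P_{\bar m}\in\F_l$, $Q_{\bar m}\in\F_l^q$. A nonzero term of \eqref{weight}
obeys three rules:
\begin{equation}\label{rules}
s_i=x_a\ \Rightarrow\ \alpha_i\ge a,\qquad
s_i=s_j+\eta\ \Rightarrow\ \alpha_i\ge\alpha_j,\qquad
\theta(s_i-y_b)=0\ \Rightarrow\ \alpha_i\le b .
\end{equation}

Let $N$ be the matrix of coefficients of the weight functions in the monomial
basis. Let $S(x)$ be the matrix of values of the monomial basis at the points
$x_{\bar m}$, $|\bar m|=l$. When both cases occur in one formula, a subscript
$q$ marks the trigonometric one.

\begin{lemma}\label{bases}
{\rm(Cf. \cite{TV1}.)} The matrix $S(x)$ is invertible for generic $x$. Up to a
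nonzero factor independent of $x$ and $y$, the determinant of $N$ equals
$\Delta=\prod_{a>b}\prod_k\theta(\eps^k_{ab})^{d_k}$.
\end{lemma}

\begin{proof}
The entries of $NS$ are $F_{\bar l}(x_{\bar m})$. By \eqref{rules}, in a
nonzero term all points of the $a$th string have colours at least $a$. So
either $\sum al_a>\sum am_a$, or $\bar l=\bar m$ and the $a$th string has
colour $a$ for every $a$. Thus $NS$ is triangular. Its diagonal entry is
$\prod_{a>b}\prod_{k<m_a}\theta(\eps^k_{ab})$ times a nonzero meromorphic
function of $x$. Hence $\det S\not\equiv0$, and $\det N/\Delta$ is nonzero and
independent of $y$. The reflection preserves $\Delta$ and, up to signs,
permutes the weight functions and the monomials. So $\det N/\Delta$ is
independent of $x$ as well.
\end{proof}

\subsection{Resonances in the hypergeometric spaces}

Fix $a,b,k$ and put $u_j=x_a+j\eta$. For a function $F$ of $l$ variables, set
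\[
(\rho F)(s_1,\dots,s_{l-k-1})=F(u_0,\dots,u_k,s_1,\dots,s_{l-k-1}),
\]
and $\rho F=0$ if $l\le k$. On the hyperplane $\eps^k_{ab}=0$ we have
$u_k=y_b$. There we define new parameters by
\[
x'_a=u_{k+1},\qquad y'_b=u_{-1},
\]
leaving the other coordinates of $x,y$ unchanged. A prime on a function or a
pairing means that it is taken at $x',y'$. If $a=b$, the hyperplane is
$2\la_a=k$, and the only change in $z,\la$ is $\la_a'=-\la_a-1$. The numbers
$\eps$ that change are
\begin{equation}\label{neweps}
(\eps_{ab}^j)'=(j+k+2)\eta,\qquad
(\eps_{ac}^j)'=\eps_{ac}^{j+k+1}\ \ (c\ne b),\qquad
(\eps_{cb}^j)'=\eps_{cb}^{j+k+1}\ \ (c\ne a).
\end{equation}
We also have the telescoping products
\begin{equation}\label{tele}
\prod_{j=0}^k\frac{\theta(v-u_j-\eta)}{\theta(v-u_j)}
=\frac{\theta(v-x'_a)}{\theta(v-x_a)},\qquad
\prod_{j=0}^k\frac{\theta(v-u_j+\eta)}{\theta(v-u_j)}
=\frac{\theta(v-y'_b)}{\theta(v-y_b)} .
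\end{equation}

\begin{lemma}\label{restrict}
{\rm i)} Let $\theta(\eps^k_{ab})=0$. If $a>b$, or if $a=b$ and $m_a\le k$,
then $\rho F_{\bar m}=0$.

{\rm ii)} Let $\eps^k_{aa}=0$ and $m_a>k$. Then
\[
\rho F_{\bar m}=\beta\,F'_{\bar m-(k+1)e_a},\qquad
\beta=\prod_{j=0}^k\ \prod_{c<a}\theta(u_j-y_c)\prod_{c>a}\theta(u_j-x_c).
\]
\end{lemma}

\begin{proof}
By \eqref{rules}, the colours of $u_0,\dots,u_k$ in a nonzero term weakly
increase, the first is at least $a$, and the last is at most $b$. This proves
i). In ii), all $u_j$ have colour $a$, and their own factors give $\beta$. By
\eqref{tele}, the factors linking them to another variable replace $x_a$ by
$x_a'$ if its colour is less than $a$, and $y_a$ by $y_a'$ if its colour is
greater than $a$.
\end{proof}

\section{The hypergeometric pairing and the qKZ map}

\subsection{The pairing}\label{pairing}

Let $\Omega$ be the set of $(x,y,\eta,\gamma)$ with $\Real\eta>0$ and
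$|\Imag\gamma|<\pi$. Let $D\subset\Omega$ be the convex domain where
$\Real y_b<\Real x_a$ for all $a,b$. For any number $l$ of variables, set
\[
K(s)=\prod_{i=1}^l\Bigl(e^{\gamma s_i}\prod_{c=1}^n
\Gamma(x_c-s_i)\,\Gamma(s_i-y_c)\Bigr)
\prod_{i\ne j}\frac{\Gamma(s_i-s_j+\eta)}{\Gamma(s_i-s_j)},\qquad
[ds]=\frac{ds_1\cdots ds_l}{l!\,(2\pi\ii)^l}.
\]
For parameters in $D$, a symmetric polynomial $P$ and $Q\in\F_l^q$, define
\[
\langle P,Q\rangle=\int_{\Real s_i=\delta}PQK\,[ds],\qquad
\max_b\Real y_b<\delta<\min_a\Real x_a ,
\]
with the lines oriented upwards. By Stirling's formula, in vertical strips and
away from its poles the integrand is bounded by a polynomial times
$\exp\bigl((|\Imag\gamma|-\pi)\sum|\Imag s_i|\bigr)$. So the integral is
independent of $\delta$ and holomorphic in $D$. The same bound justifies all
contour shifts below.

The spaces $V(z,\la)$ and $V_q(z,\la)$ have the bases
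$f^{\bar m}v=f^{m_1}v_1\otimes\dots\otimes f^{m_n}v_n$ and $f_q^{\bar m}v$,
graded by the level $|\bar m|$. The \emph{qKZ map} is
\begin{equation}\label{map}
f_q^{\bar l}v\mapsto\sum_{|\bar m|=l}
\langle P_{\bar m},\widehat Q_{\bar l}\rangle\,f^{\bar m}v,\qquad
\widehat Q_{\bar l}=\omega^l\,q^{\sum l_cz_c}B_{\bar l}(\la)\,Q_{\bar l},
\end{equation}
where $l=|\bar l|$, $\omega=(-1)^{n-1}2\ii$, and
$B_{\bar l}(\la)=\prod_c\bigl([l_c]!\prod_{j=0}^{l_c-1}[2\la_c-j]\bigr)$ is the
quantum Shapovalov form.

Let us check that this is the map of \cite{MV2}. Its entries there are
$B_{\bar l}\int\Phi_lw_{\bar m}W_{\bar l}\,d^lt$, taken over $\Real t_i=0$. Put
$t=ps$ and use \eqref{sym} to sum over the permutations within each colour. The
three factors become
\begin{gather*}
\Phi_l=\frac{e^{\mu\sum s_i}}{l!}\prod_{i,c}
\frac{\Gamma(s_i-y_c)}{\Gamma(s_i-x_c)}
\prod_{i<j}\frac{\Gamma(s_i-s_j+\eta)}{\Gamma(s_i-s_j-\eta)},\\
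w_{\bar m}=\frac{p^{-l}\,P_{\bar m}}{E\prod_{i,c}(s_i-x_c)},\qquad
W_{\bar l}=\frac{\pi^{-l}\,q^{\sum l_cz_c-\sum t_i}\,Q_{\bar l}}
{E_q\prod_{i,c}\theta_q(s_i-x_c)} .
\end{gather*}
For real $p<0$ the substitution reverses the imaginary axis, and Euler's
formula
\begin{equation}\label{euler}
u\,\theta_q(u)\,\Gamma(u)\,\Gamma(-u)=-1
\end{equation}
gives \eqref{map}. Elsewhere the map is defined by analytic continuation in
$z,\la,p$, as in \cite{MV1}. The existence of the continuation is part of
Theorem \ref{det}.

\subsection{The shift of the contour}

Let $x$ be generic and $|\bar m|\le l$. Apply to $K$ the operations
$\lim_{s_i\to u}(u-s_i)$, $i=1,\dots,|\bar m|$, with $u$ running through the
coordinates of $x_{\bar m}$. Denote the resulting function of the other
$l-|\bar m|$ variables by $K_{\bar m}$. For a single string $u_j=x_a+j\eta$,
induction on $k$ shows that each pole met is simple and that
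\begin{equation}\label{string}
\begin{split}
K_{(k+1)e_a}(s)={}&\prod_{j=0}^k\Bigl(\frac{\Gamma((j+1)\eta)}{\Gamma(\eta)}\,
e^{\gamma u_j}\prod_{c\ne a}\Gamma(x_c-u_j)\prod_c\Gamma(u_j-y_c)\Bigr)\\
&\times K(s)\prod_i
\frac{\Gamma(u_{k+1}-s_i)\,\Gamma(s_i-u_{-1})}
{\Gamma(u_0-s_i)\,\Gamma(s_i-u_k)} .
\end{split}
\end{equation}
The factors linking different strings are regular. So the residues along
different strings may be interleaved in any way.

Call the parameters \emph{small} if $|\eta|$ and all $|x_a|$, $|y_a|$ are less
than $1/(8l^2)$.

\begin{lemma}\label{shift}
For small generic parameters in $D$,
\begin{equation}\label{key}
\langle P,Q\rangle=\sum_{|\bar m|\le l}\ \int_{\Real s_i=1/2}
(PQ)(x_{\bar m},s)\,K_{\bar m}(s)\,[ds].
\end{equation}
\end{lemma}

\begin{proof}
Take the rational function $E$. By \eqref{sym} its average over $\mathbb S^l$
is $1$, so we may replace $K$ by $KE$ in the integral. In the region
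$\delta\le\Real s_i\le1/2$, the function $KE$ is a holomorphic function times
\[
\prod_{i,c}\frac1{x_c-s_i}\ \prod_{i<j}\frac{s_i-s_j}{s_i-s_j+\eta}.
\]
Move $s_1,\dots,s_l$, in this order, to the line $\Real s=1/2$. Suppose that
each of $s_1,\dots,s_{j-1}$ has either reached this line or stopped at a pole,
and that the stopped variables fill the strings of $x_{\bar m}$. Consider the
poles in $s_j$. Those at $s_i-\eta$, $i>j$, lie to the left of the strip. Those
at $s_i+\eta$ with $i<j$, $\Real s_i=1/2$, lie to the right of it. The
remaining factors are
\[
\prod_c\Bigl(\frac1{x_c-s_j}\prod_{r=0}^{m_c-1}
\frac{x_c+r\eta-s_j}{x_c+(r+1)\eta-s_j}\Bigr)
=\prod_c\frac1{x_c+m_c\eta-s_j}.
\]
So $s_j$ either reaches the line, or stops at a simple pole and extends one
string by one point.

We obtain one term for each $\bar m$ and each placement of the coordinates of
$x_{\bar m}$ among the $l$ arguments that keeps every string in order. Its
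integrand is $(PQ)(x_{\bar m},s)K_{\bar m}(s)$ times the corresponding value of
$E$. In any other placement some point $u+\eta$ precedes $u$, and $E$ vanishes.
Hence we may sum over all placements. After averaging over the permutations of
the remaining variables, \eqref{sym} turns the sum of the values of $E$ into
$l!/(l-|\bar m|)!$. This gives \eqref{key}.
\end{proof}

\subsection{The determinant}

Let $M$ be the matrix of the pairing in the monomial bases of $\F_l$ (rows) and
$\F_l^q$ (columns).

\begin{lemma}\label{equations}
There are matrices $G,A_1,\dots,A_n$, polynomial in $x,y,\eta$ and
$(1-\kappa)^{-1}$, such that $\partial_\gamma M=GM$ and $M(x+e_a)=A_aM(x)$ in
$D$.
\end{lemma}

\begin{proof}
The two operations multiply $K$ by $\sum s_i$ and by $\prod(x_a-s_i)$. So it
suffices to reduce any symmetric polynomial to an element of $\F_l$, with
coefficients of the stated kind, modulo polynomials orthogonal to $\F^q_l$. Let
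$T$ be the shift $s_1\mapsto s_1+1$, and
\[
X=\prod_c(s_1-x_c)\prod_{j>1}\frac{s_1-s_j-\eta}{s_1-s_j},\qquad
Y=\prod_c(s_1-y_c)\prod_{j>1}\frac{s_1-s_j+\eta}{s_1-s_j}.
\]
Since $TQ=(-1)^{n-1}Q$ and $e^\gamma=-\kappa$, we have $T(XQK)=\kappa YQK$. The
function $XQK$ has no poles when $\delta\le\Real s_1\le\delta+1$ and the other
variables are on the contour. Therefore, for any monomial $g$, the
symmetrization of $gX-\kappa(Tg)Y$ is orthogonal to $\F_l^q$. This
symmetrization is a polynomial in $s,x,y,\eta$, of degree one in $\kappa$. Its
part of top degree in $s$ is $1-\kappa$ times the symmetrization of $s_1^ng$.
Induction on the degree completes the reduction.
\end{proof}

\begin{thm}\label{det}
The matrix $M$ continues meromorphically to $\Omega$. Near any point with
$\eta\notin\Q$, its poles lie on the hyperplanes $\eps^k_{ab}\in\Z_{\le0}$,
$k<l$, and up to holomorphic nonvanishing factors
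\[
\det M=\prod_{a,b,k}\Gamma(\eps^k_{ab})^{d_k},\qquad
\det A_a=\prod_{b,k}(\eps^k_{ab})^{d_k}.
\]
\end{thm}

\begin{proof}
Denote the product of gamma functions by $\Pi$. Let $g_0$ be the value of
$\tr G$ at $\kappa=0$. The function
\[
U=\exp\Bigl(g_0\gamma+\int_{-\infty}^\gamma(\tr G-g_0)\,d\gamma\Bigr)
\]
is holomorphic and nonvanishing in $\Omega$. By Lemma \ref{equations},
$\det M=U\,\Pi\,h$, where $h$ is holomorphic in $D$ and independent of
$\gamma$.

Take small generic parameters and let $\gamma\to-\infty$ in \eqref{key}. The
sum $\Sigma_{\bar m}$ of the coordinates of $x_{\bar m}$ satisfies
$|\Sigma_{\bar m}|<1/8$, so the terms with $|\bar m|<l$ are $O(e^{\gamma/4})$.
Thus
\[
M=S\,\operatorname{diag}(K_{\bar m})_{|\bar m|=l}\,S_q^{\,t}+O(e^{\gamma/4}),
\qquad
K_{\bar m}=r_{\bar m}\,e^{\gamma\Sigma_{\bar m}}
\prod_{a,b}\prod_{k<m_a}\Gamma(\eps^k_{ab}).
\]
By \eqref{string}, $r_{\bar m}$ is a product of factors $\Gamma(j\eta)^{\pm1}$,
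$j>0$, and $\Gamma(x_a-x_c+j\eta)^{\pm1}$, $a\ne c$. The first summand of $M$
is invertible by Lemma \ref{bases}, and its inverse is $O(e^{-\gamma/8})$. So
its determinant is asymptotic to $\det M$. Since $U\sim e^{g_0\gamma}$, we get
$g_0=\sum\Sigma_{\bar m}$ and
\[
h=\det S\,\det S_q\prod_{|\bar m|=l}r_{\bar m}.
\]
This identity persists throughout $D$. Hence $h=h(x,\eta)$ is independent of
$y$, and it is holomorphic for all $x\in\C^n$, $\Real\eta>0$.

Fix $\eta\notin\Q$. By Lemma \ref{bases}, $h(x,\eta)\ne0$ for generic $x$. The
reflection preserves $D$, $K$ and $\Pi$, and changes $\det M$ at most by a
sign. So at any point of $D$ the numbers $h(x,\eta)$ and
$h(-y_n,\dots,-y_1,\eta)$ vanish simultaneously. Given $x$, we can choose $y$
so that the second one is nonzero. Hence $h(x,\eta)\ne0$ for all $x$.

This proves the formula for $\det M$ in $D$. The formula for
$\det A_a=\det M(x+e_a)/\det M(x)$ follows. The translates of $D$ by negative
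multiples of $e_1+\dots+e_n$ in $x$ increase and exhaust $\Omega$. So the
equations $M(x)=A_a^{-1}M(x+e_a)$ continue $M$ to $\Omega$, with poles as
stated.
\end{proof}

\subsection{The residues}\label{residues}

\begin{thm}\label{res}
Let $P\in\F_l$ and $Q\in\F_l^q$.

{\rm i)} The pole of $\langle P,Q\rangle$ at $\eps^k_{ab}=0$ is at most simple.
On this hyperplane
$\eps^k_{ab}\langle P,Q\rangle=R\,\langle\rho P,\rho Q\rangle'$, where
\[
R=\prod_{j=1}^k\frac{\Gamma((j+1)\eta)\,\Gamma(-j\eta)}{\Gamma(\eta)}\
\prod_{j=0}^k\Bigl(e^{\gamma u_j}\prod_{c\ne a}\Gamma(x_c-u_j)
\prod_{c\ne b}\Gamma(u_j-y_c)\Bigr).
\]

{\rm ii)} For $r\in\Z_{\ge0}$, the pole at $\eps^k_{ab}=-r$ is at most simple,
and the residue depends on $Q$ only through $\rho Q$.
\end{thm}

\begin{proof}
i) The hyperplane is connected in $\Omega$. So it suffices to consider its
generic points at which both $x,y,\eta$ and $x',y',\eta$ are small. The right
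hand side of \eqref{key} is meromorphic for all small parameters, so
\eqref{key} holds there. Its poles in $y$ come only from the factors
$\Gamma(u-y_c)$, where $u$ is a coordinate of $x_{\bar m}$. Thus only the terms
with $m_a>k$ can have a pole at $\eps^k_{ab}=0$, through the single factor
$\Gamma(u_k-y_b)=\Gamma(\eps^k_{ab})$.

In these terms take the residues at $u_0,\dots,u_k$ first. On the hyperplane,
\eqref{string} reads $\eps^k_{ab}K_{(k+1)e_a}=R\,K'$. Since $x'_a=u_{k+1}$, the
remaining residues are those that define $K'_{\bar m-(k+1)e_a}$. So
\eqref{key}, multiplied by $\eps^k_{ab}$, becomes term by term $R$ times
formula \eqref{key} for $\langle\rho P,\rho Q\rangle'$.

ii) Apply $M(x)=A_a^{-1}M(x+e_a)$ $r$ times and use i). By Theorem \ref{det},
the $r$ inverse matrices are regular at a generic point of the hyperplane. They
act on $P$ only, and the shift of $x_a$ by $r$ changes $\rho Q$ at most by a
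sign.
\end{proof}

From now on $p\notin\Q$ and $\mu$ are fixed. The hyperplanes $\eps^k_{ab}=r$,
$r\in\Z$, are then pairwise distinct.

\begin{corollary}\label{detqkz}
At level $l$, the poles of $\qKZ(z,\la)$ are at most simple and lie on the
hyperplanes $\eps^k_{ab}\in\Z_{\le0}$ with $a<b$, $k<l$. Up to a holomorphic
nonvanishing factor,
\begin{equation}\label{detformula}
\det\qKZ(z,\la)=\prod_{k=0}^{l-1}\Biggl(
\frac{\prod_{a<b}\Gamma(\eps^k_{ab})}
{\prod_a\Gamma(1-\eps^k_{aa})\ \prod_{a>b}\Gamma(-\eps^k_{ab})}\Biggr)^{d_k}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\eps^k_{ab}\in\Z$ and $a\ge b$. Then $\rho\widehat Q_{\bar l}=0$. Indeed,
either Lemma \ref{restrict} i) applies, or $a=b$, $l_a>k$ and $B_{\bar l}=0$.
By Theorem \ref{res} ii), this hyperplane is not a pole of \eqref{map}. This
proves the first claim.

Up to a nonvanishing factor, the determinant is
$\det N\,\det M\,\det N_q\prod_{\bar l}B_{\bar l}$. The last product is a
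nonzero constant times $\prod_{a,k}\theta_q(\eps^k_{aa})^{d_k}$. Now use Lemma
\ref{bases}, Theorem \ref{det} and \eqref{euler}.
\end{proof}

Call $(z,\la)$ \emph{regular} if it is not a pole of any gamma function in
\eqref{detformula}, for any $l$. By Corollary \ref{detqkz}, these are exactly
the points where $\qKZ(z,\la)$ is a well defined isomorphism.

\subsection{The qKZ map on submodules and factor modules}\label{mainsec}

Let $2\la_a=k\in\Z_{\ge0}$. The $a$th Verma module contains the Verma module
with highest weight $\la_a'=-\la_a-1$. This gives the embedding
\[
\iota:V(z,\la')\to V(z,\la),\qquad f^{\bar m}v\mapsto f^{\bar m+(k+1)e_a}v .
\]
The factor module $\overline V$ is the tensor product in which the $a$th factor
is replaced by the $(k+1)$-dimensional irreducible module. Define $\iota_q$ and
$\overline V_q$ in the same way. Set
\begin{equation}\label{C}
\begin{split}
C(z,\la)={}&(2\ii)^{k+1}\,\frac{\pi\,[k]!\,[k+1]!}{\sin(\pi/p)}\
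\prod_{j=1}^k\frac{\Gamma((j+1)\eta)\,\Gamma(-j\eta)}{\Gamma(\eta)}\\
&\times\prod_{j=0}^k\Bigl(e^{\mu u_j}
\prod_{c<a}\frac{\Gamma(x_c-u_j)}{\Gamma(y_c-u_j)}
\prod_{c>a}\frac{\Gamma(u_j-y_c)}{\Gamma(u_j-x_c)}\Bigr),
\end{split}
\end{equation}
where, as before, $u_j=(z_a+\la_a-j)/p$.

\begin{thm}\label{main}
{\rm(Cf. Theorem 29 in \cite{MV2}.)} On the hyperplane $2\la_a=k$ we have the
identity of meromorphic functions
\begin{equation}\label{functor}
\qKZ(z,\la)\circ\iota_q=C(z,\la)\ \iota\circ\qKZ(z,\la').
\end{equation}
At every regular point of the hyperplane, $C(z,\la)$ is finite and nonzero, and
there is a unique map $\alpha(z,\la)$ making the diagram
\[
\begin{CD}
0@>>>V_q(z,\la')@>{\iota_q}>>V_q(z,\la)@>>>\overline V_q@>>>0\\
@.@V{C\,\qKZ(z,\la')}VV@V{\qKZ(z,\la)}VV@V{\alpha(z,\la)}VV@.\\
0@>>>V(z,\la')@>{\iota}>>V(z,\la)@>>>\overline V@>>>0
\end{CD}
\]
commutative. The rows are exact and the three vertical maps are isomorphisms.
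\end{thm}

\begin{proof}
Let $l_a>k$ and $\bar l'=\bar l-(k+1)e_a$. On the hyperplane, the $a$th factors
of $B_{\bar l}(\la)/[2\la_a-k]$ and of $B_{\bar l'}(\la')$ equal
$(-1)^{l_a'}[l_a]!\,[l_a']!$ multiplied by $[k]!$ and by $1/[k+1]!$,
respectively. Hence
\[
\frac{B_{\bar l}(\la)}{\eps^k_{aa}}
=\frac{\pi\,[k]!\,[k+1]!}{\sin(\pi/p)}\,B_{\bar l'}(\la').
\]
Apply Theorem \ref{res} i) and Lemma \ref{restrict}. We get
$\langle P_{\bar m},\widehat Q_{\bar l}\rangle=0$ if $m_a\le k$, and otherwise
\[
\langle P_{\bar m},\widehat Q_{\bar l}\rangle
=(\omega q^{z_a})^{k+1}\,\frac{\pi\,[k]!\,[k+1]!}{\sin(\pi/p)}\,
R\,\beta\beta_q\
\bigl\langle P'_{\bar m-(k+1)e_a},\widehat Q'_{\bar l'}\bigr\rangle' .
\]
By \eqref{euler} and $u_0+\dots+u_k=(k+1)z_a/p$, the scalar factor is
$C(z,\la)$. This proves \eqref{functor}.

Let $(z,\la)$ be regular. By \eqref{neweps}, so is $(z,\la')$. Since
$x_c-u_j=\eps^{k-j}_{ca}$ and $u_j-y_c=\eps^j_{ac}$, every gamma function in
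the second line of \eqref{C} occurs in \eqref{detformula}. So $C$ is finite and
nonzero. The first two vertical maps are therefore isomorphisms, and they
induce an isomorphism of the factor modules.
\end{proof}

\begin{remark}
In \cite{MV2} the theorem is stated for $a=1$, assuming that
$\eps^j_{bc}\notin\Z$ for $b>c$. Its conclusion includes that $\qKZ(z,\la)$ is
an isomorphism, which forces $(z,\la)$ to be regular. So regularity has to be
assumed, and Theorem \ref{main} shows that nothing else is needed. For $a=1$,
the dependence of \eqref{C} on $z,\la,\mu$ is the one given in \cite{MV2}. The
factor depending only on $k$ and $p$ changes with the normalization of the
embeddings.
\end{remark}

For the other resonances we need the module structures. Let
$\F=\bigoplus\F_l$, $\F^q=\bigoplus\F^q_l$, and define
\[
\tau:V(z,\la)^*\to\F,\quad(f^{\bar m}v)^*\mapsto P_{\bar m},\qquad
\tau_q:V_q(z,\la)\to\F^q,\quad f_q^{\bar l}v\mapsto\widehat Q_{\bar l}.
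\]
We quote Lemmas 4.2, 4.5, 4.15 and 4.17 of \cite{TV1}, normalized as in
\cite{MV2} and rewritten for the numerators of the functions used there. They
say that $\F$ is a Yangian module, $\F^q$ is a $\Ugh$ module, and $\tau,\tau_q$
are homomorphisms. Up to scalar factors, which depend on $z,\la$ only through
$\sum z_c$, the four generating series send a function $F$ to
\[
F(J),\qquad\sum_vX_J(v)F(J\setminus v),\qquad\sum_wY_J(w)F(J\setminus w),\qquad
\sum_{v\ne w}X_J(v)Y_{J\setminus v}(w)F(J\setminus\{v,w\}).
\]
Here $J$ consists of the spectral parameter $s_0$ and the arguments of the
resulting function, $v$ and $w$ run over $J$,
\[
X_J(v)=\frac{\prod_c\theta(v-x_c)}{\theta(v-s_0-\eta)}
\prod_{s\in J\setminus v}\frac{\theta(v-s-\eta)}{\theta(v-s)},
\]
and $Y_J$ is obtained from $X_J$ by replacing $x,\eta$ with $y,-\eta$.

\begin{lemma}\label{hom}
{\rm(Cf. Theorems 12 and 24 in \cite{MV2}.)} If $\eps^k_{ab}=0$, then $\rho$ is
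a surjective homomorphism onto the module of functions with parameters $x',y'$.
\end{lemma}

\begin{proof}
Let $J$ contain $u_0,\dots,u_k$. The terms in which $v$ or $w$ is one of these
points vanish. In the other terms, \eqref{tele} removes these points from $X$
and $Y$ and replaces $x,y$ by $x',y'$. Also $\sum z_c'=\sum z_c$. So $\rho$ is
a homomorphism. Its image contains the products $\prod_i\varphi(s_i)$ for
generic $\varphi$ of level one, and these span the space.
\end{proof}

Say that $(z,\la)$ is in a \emph{simple resonance} $(a,b,k)$ if
$\eps^k_{ab}=0$ and no other number $\eps^j_{cd}$ is an integer. This is the
setting of Corollaries 30--32 in \cite{MV2}. As recalled there from
\cite[Sections 12.1, 12.2]{CP}, each of $V(z,\la)$, $V_q(z,\la)$ then has
exactly one nontrivial submodule. If $a=b$, the point is regular and Theorem
\ref{main} applies.

\begin{corollary}\label{kernel}
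At a simple resonance with $a>b$, the map $\qKZ(z,\la)$ is well defined. Its
kernel is the nontrivial submodule of $V_q(z,\la)$, and its image is the
nontrivial submodule of $V(z,\la)$.
\end{corollary}

\begin{proof}
By Lemma \ref{restrict}, $\rho\tau=0$ and $\rho\tau_q=0$ on the hyperplane.
Since $\rho$ is surjective, $\Ker\tau$ and $\Ker\tau_q$ have dimension at least
$d_k$ at level $l$. By Theorem \ref{res} i), the functions
$\langle P_{\bar m},Q\rangle$ and $\langle P,\widehat Q_{\bar l}\rangle$ are
holomorphic at our point for all $P,Q$. Hence the kernel of $\qKZ(z,\la)$
contains $\Ker\tau_q$, and the image lies in $(\Ker\tau)^\perp$. The
determinant \eqref{detformula} vanishes to order $d_k$, so the corank is at
most $d_k$, and both inclusions are equalities. Both subspaces are submodules.
Levels $0$ and $k+1$ show that they are nontrivial.
\end{proof}

\begin{corollary}\label{pole}
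At a simple resonance with $a<b$, the qKZ map has a simple pole. Its residue
with respect to $\eps^k_{ab}$ is the composition
\[
V_q(z,\la)\twoheadrightarrow V_q(z',\la')
\xrightarrow{\ R\,\qKZ(z',\la')\ }V(z',\la')\hookrightarrow V(z,\la)
\]
of a surjection of $\Ugh$ modules, a linear isomorphism and an embedding of
Yangian modules. In particular, its kernel and image are the nontrivial
submodules. The coordinates of $x'$ and of $y'$ may be listed in any order.
\end{corollary}

\begin{proof}
The number $R$ is finite and nonzero. By \eqref{neweps}, none of the numbers
$(\eps^j_{cd})'$ is an integer. So $\qKZ(z',\la')$ is an isomorphism, and so
are $\tau,\tau_q,\tau',\tau_q'$ by Lemma \ref{bases}. Take for the outer maps
$(\tau_q')^{-1}\rho\,\tau_q$ and the dual of $(\tau')^{-1}\rho\,\tau$, and
apply Theorem \ref{res} i) and Lemma \ref{hom}. The primed pairing and the
primed modules of functions do not depend on the order of the coordinates of
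$x'$ or $y'$.
\end{proof}

\subsection{Singularities of the qKZ map}\label{singsec}

\begin{thm}\label{sing}
{\rm(Cf. Theorem 34 in \cite{MV2}.)} The map $\qKZ(z,\la)$ is holomorphic and
invertible outside the hyperplanes
\[
z_a-z_b+\la_a+\la_b=k+rp,\qquad k\in\Z_{\ge0},\quad r\in\Z,
\]
of the following three kinds:
\[
\text{\rm i) }\ a<b,\ r\le0;\qquad
\text{\rm ii) }\ a>b,\ r\ge0;\qquad
\text{\rm iii) }\ a=b,\ r>0 .
\]
Along a hyperplane {\rm i)} it has a simple pole with nonzero residue. On a
hyperplane {\rm ii)} or {\rm iii)}, away from the poles, it has a nontrivial
kernel. In each case this happens exactly at the levels $l>k$.
\end{thm}

\begin{proof}
The hyperplane is $\eps^k_{ab}=r$. Kind i) lists the poles of
\eqref{detformula}, and kinds ii), iii) list its zeros. Everything now follows
from Corollary \ref{detqkz}.
\end{proof}

\begin{remark}
Kind iii) is missing from the list in \cite{MV2}. It is visible already for
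$n=l=1$, where the integral is
$\langle1,1\rangle=e^{\gamma x}(1+e^\gamma)^{y-x}\,\Gamma(x-y)$. The qKZ map is
then a nonvanishing multiple of $\sin(2\pi\la/p)\,\Gamma(2\la/p)$, which is
zero at $2\la=p,2p,\dots$.
\end{remark}

\end{document}
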